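# Coboundary expansion and testability: a short proof and an extension to arbitrary testers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaufman and Lubotzky showed that a simplicial complex is a coboundary expander if and only if the cocycle tester tests its coboundaries. We prove both directions at once in three sentences. This shortens their proof, but it only matches the simplest known argument. We then extend the equivalence, with no loss in the constant, to all testers that make the same number of queries, including adaptive ones.

## 1. Definitions and results

Let $X$ be a finite simplicial complex of dimension $d$, and fix $0\le i<d$. Write $X(j)$ for the set of faces with $j+1$ vertices, so that $X(-1)=\{\emptyset\}$. A *facet* of a set $F$ is a subset with one element removed, and $\partial F$ is the set of facets of $F$. For $f\in C^j=\mathbb F_2^{X(j)}$ and $F\in X(j+1)$, put
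$$\delta f(F)=\sum_{\sigma\in\partial F}f(\sigma).$$

Let $B=\delta C^{i-1}\subseteq C^i$ be the space of coboundaries. For $f\in C^i$, let $D(f)$ be the least fraction of its values that must be changed to reach $B$. Let $\|\delta f\|$ be the fraction of $F\in X(i+1)$ with $\delta f(F)=1$. The *coboundary expansion* [LM, MW, G] is
$$\epsilon_i(X)=\min_{f\in C^i\setminus B}\frac{\|\delta f\|}{D(f)}.$$

For $\epsilon>0$, a *$(q,\epsilon)$-tester* is a randomized algorithm that reads at most $q$ values of $f$, never rejects an element of $B$, and rejects every $f$ with probability at least $\epsilon D(f)$. Its queries may be adaptive. The *cocycle tester* picks $F\in X(i+1)$ uniformly and rejects exactly when $\delta f(F)=1$.

**Theorem 1 (Kaufman–Lubotzky [KL]).** *For every $\epsilon>0$, the cocycle tester is an $(i+2,\epsilon)$-tester if and only if $\epsilon\le\epsilon_i(X)$.*

The statement in [KL] says that the expansion "is" the testing constant. This must mean the largest testing constant, since a $(q,\epsilon)$-tester is also a $(q,\epsilon/2)$-tester. Theorem 1 is exactly what the proof in [KL] establishes.

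To treat other testers, let $S$ be the family of $(i+2)$-sets of vertices $F$ with $\partial F\subseteq X(i)$. It contains $X(i+1)$, with equality when, for example, $X$ is a clique complex and $i\ge1$. The formula for $\delta f(F)$ makes sense for all $F\in S$. For a probability distribution $\mu$ on $S$, put
$$\epsilon_i(X,\mu)=\min_{f\in C^i\setminus B}\frac{\mu\{F:\delta f(F)=1\}}{D(f)}.$$

**Theorem 2.** *Let $\epsilon>0$.*

1. *There is no $(i+1,\epsilon)$-tester.*
2. *An $(i+2,\epsilon)$-tester exists if and only if $\epsilon\le\epsilon_i(X,\mu)$ for some $\mu$.*
3. *Suppose that $S=X(i+1)$ and that $\operatorname{Aut}(X)$ is transitive on this set. Then an $(i+2,\epsilon)$-tester exists if and only if $\epsilon\le\epsilon_i(X)$.*

### Previous work

The proof in [KL] unfolds the definitions twice, once for each direction. The simplest treatment I know is that of First and Kaufman [FK, §2.1], who read the equivalence directly off the definitions. Dinur [D] and Chapman and Lubotzky [CL] take the same view. Lubotzky, Meshulam and Mozes [LMM, §4.2] note that expansion implies testability for weighted norms too.

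For general linear codes, Ben-Sasson, Harsha and Raskhodnikova [BHR] showed that testers can be made nonadaptive. We use their idea of adding a random codeword to the input.

### What is new, and what is not

**This note does not give a proof of Theorem 1 that is strictly simpler than the simplest known one.** Section 2 is shorter than the proof in [KL], but it is the argument of [FK] written out in full. That argument uses only the definitions and $\delta\delta=0$. The latter is itself part of the claim, since it says that the tester accepts coboundaries. I see no step left to remove.

The addition is Theorem 2, in which the tester is no longer prescribed. I have not seen it stated, although it is a short combination of the idea from [BHR], the standard description of the smallest simplicial cycles, and averaging over symmetries. Section 4 uses it to find the optimal testing constant for complete complexes when $i+2$ divides the number of vertices. That section also shows that neither hypothesis in part 3 can be dropped.

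No proof below relies on a cited result.

## 2. Proof of Theorem 1

The cocycle tester reads $i+2$ values and rejects $f$ with probability $\|\delta f\|$. For $f=\delta g\in B$ this probability is $0$, because each term of the sum $\delta\delta g(F)$ occurs twice. So it is an $(i+2,\epsilon)$-tester exactly when $\|\delta f\|\ge\epsilon D(f)$ for all $f\notin B$, that is, when $\epsilon\le\epsilon_i(X)$. $\square$

The same cancellation gives
$$\delta b(F)=0\qquad\text{for all } b\in B,\ F\in S. \tag{1}$$
In particular, the indicator of a facet of an $(i+1)$-face is not in $B$. Thus $B\neq C^i$, and the minima above are over nonempty sets.

## 3. Arbitrary testers

We first determine what a coboundary can look like on at most $i+2$ faces.

**Lemma 3.** *Let $Q\subseteq X(i)$ with $|Q|\le i+2$. If $Q=\partial F$ for some $F\in S$, the restriction $B|_Q$ is the space of even-weight vectors. Otherwise $B|_Q=\mathbb F_2^Q$.*

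*Proof.* We compute the orthogonal complement of $B|_Q$, identifying vectors with subsets of $Q$. Suppose it contains a nonempty set $Z$. Orthogonality to $\delta 1_\tau$ says that each $\tau\in X(i-1)$ lies in an even number of members of $Z$.

Take any $\sigma\in Z$. Each of its $i+1$ facets lies in another member of $Z$. No other member contains two of these facets, since their union is $\sigma$. There are at most $i+1$ other members. Hence $Z=Q$, $|Q|=i+2$, and

$$\text{for each }\sigma\in Q,\text{ the map }\rho\mapsto\rho\cap\sigma\text{ is a bijection }Q\setminus\{\sigma\}\to\partial\sigma. \tag{2}$$

Fix distinct $\sigma,\sigma'\in Q$. By (2), the set $F=\sigma\cup\sigma'$ has $i+2$ elements. For any third member $\rho\in Q$, applying (2) to $\rho$ shows that $\rho\cap\sigma$ and $\rho\cap\sigma'$ are distinct facets of $\rho$. Their union is $\rho$, so $\rho\subseteq F$. Therefore $Q=\partial F$, and $F\in S$.

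So the complement is zero unless $Q=\partial F$. In that case its only possible nonzero element is the all-ones vector, which does belong to it by (1). $\square$

### Proof of Theorem 2

A tester is a probability distribution on finitely many deterministic decision trees. Discard the trees of probability zero. Each remaining tree accepts all of $B$. Consequently,

$$\text{if a tree rejects } h \text{ after reading the set } Q,\text{ then } h|_Q\notin B|_Q, \tag{3}$$

because a coboundary agreeing with $h$ on $Q$ would follow the same path.

**Part 1.** By (3) and Lemma 3, a tester making at most $i+1$ queries never rejects. This is impossible because $B\ne C^i$.

**Part 2.** If $\epsilon\le\epsilon_i(X,\mu)$, draw $F$ from $\mu$ and reject when $\delta f(F)=1$. By (1) and the definition of $\epsilon_i(X,\mu)$, this is an $(i+2,\epsilon)$-tester.

Conversely, let $T$ be an $(i+2,\epsilon)$-tester. By skipping repeated queries and adding dummy ones, we may assume that it always reads exactly $i+2$ distinct faces. This is possible since $|X(i)|\ge i+2$. Given $f$, run $T$ on $f+b$, where $b\in B$ is uniformly random, and let $Q$ be the set of faces read.

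*The distribution of $Q$ does not depend on $f$.* To see this, fix a tree. A string $a\in\mathbb F_2^{i+1}$ of answers to the first $i+1$ queries determines all the queries $\sigma_1,\dots,\sigma_{i+2}$. This string occurs exactly when
$$b(\sigma_j)=a_j+f(\sigma_j)\qquad(1\le j\le i+1).$$
By Lemma 3, restriction of $B$ to these $i+1$ faces is a surjective linear map. So the event has probability $2^{-(i+1)}$, whatever $f$ is.

We may therefore define $p(F)=\Pr[Q=\partial F]$ for $F\in S$, independently of $f$. Since $\sum_F p(F)\le1$, there is a probability distribution $\mu\ge p$ on $S$.

By (3) and Lemma 3, $T$ can reject $f+b$ only if $Q=\partial F$ for some $F\in S$ with $\delta(f+b)(F)=1$. By (1), this means $\delta f(F)=1$. Since $D(f+b)=D(f)$, we get
$$\epsilon D(f)\le\Pr[T\text{ rejects }f+b]\le\mu\{F:\delta f(F)=1\}$$
for every $f$. Thus $\epsilon\le\epsilon_i(X,\mu)$.

**Part 3.** Suppose an $(i+2,\epsilon)$-tester exists. By part 2, some $\mu$ satisfies
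$$\epsilon D(f)\le\mu\{F:\delta f(F)=1\}\qquad\text{for all } f.$$
Automorphisms of $X$ preserve $D$ and commute with $\delta$. So every translate of $\mu$ by $\operatorname{Aut}(X)$ satisfies these inequalities, and so does the average of the translates. By hypothesis, this average is uniform on $X(i+1)$. Hence $\epsilon\le\epsilon_i(X)$. The converse is Theorem 1. $\square$

## 4. Complete complexes and two examples

The positive applications in [KL] (sum functions, tensor powers and Seidel switching) combine Theorem 1 with the expansion of the complete complex. The expansion bound is due to Linial and Meshulam [LM], Meshulam and Wallach [MW], and Gromov [G], and the extremal example is from [MW]. We include their arguments. Theorem 2 adds optimality among all testers.

**Corollary 4.** *Let $X$ be the complete $d$-dimensional complex on $n$ vertices. The cocycle tester is an $\bigl(i+2,\frac{n}{n-i-1}\bigr)$-tester. If $i+2$ divides $n$, no tester with $i+2$ queries achieves a larger constant.*

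*Proof.* Fix $f\in C^i$. For a vertex $v$, define $g_v\in C^{i-1}$ by $g_v(\tau)=f(\tau\cup\{v\})$ if $v\notin\tau$, and $g_v(\tau)=0$ otherwise. Expanding $\delta g_v$ gives
$$(f+\delta g_v)(\sigma)=\begin{cases}0,&v\in\sigma,\\ \delta f(\sigma\cup\{v\}),&v\notin\sigma.\end{cases}$$
Choose $v$ and $\sigma\in X(i)$ uniformly and independently. Conditioned on $v\notin\sigma$, the face $\sigma\cup\{v\}$ is uniform in $X(i+1)$. Hence
$$D(f)\le\Pr\bigl[(f+\delta g_v)(\sigma)=1\bigr]=\frac{n-i-1}{n}\,\|\delta f\|,$$
and Theorem 1 gives the first claim.

Now let $n=(i+2)m$, and split the vertices into parts $V_1,\dots,V_{i+2}$ of size $m$. Let $f$ be the indicator of the faces with one vertex in each of $V_1,\dots,V_{i+1}$. An $(i+1)$-face has exactly one such facet if it meets all $i+2$ parts, and has zero or two otherwise. So $\delta f$ is supported on exactly the $m^{i+2}$ faces that meet every part.

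For any $b\in B$, each of these faces has a facet on which $f+b$ is nonzero. Each $i$-face lies in at most $m$ of them, so $f+b$ has at least $m^{i+1}$ nonzero values. Therefore
$$\epsilon_i(X)\le m\binom n{i+1}\Big/\binom n{i+2}=\frac n{n-i-1}.$$
Part 3 of Theorem 2 gives the second claim. $\square$

Neither hypothesis in part 3 of Theorem 2 can be dropped.

**Without $S=X(i+1)$.** Let $i=0$, and let $X$ be a cycle of even length $n\ge4$. It is edge-transitive. The indicator of $n/2$ consecutive vertices shows that $\epsilon_0(X)\le4/n$. But $B$ consists of the constant functions, as it does for the complete graph, so Corollary 4 supplies a $(2,1)$-tester.

**Without transitivity.** Let $i=1$, and let $X$ be the disjoint union of the complete $2$-complex on $n$ vertices and one filled triangle. Then $S=X(2)$. The indicator of an edge of the separate triangle gives
$$\epsilon_1(X)\le\frac{\binom n2+3}{\binom n3+1}\longrightarrow0\qquad(n\to\infty).$$
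Now choose a component with probability proportional to its number of edges, and run the cocycle tester there. The space $B$ is the direct sum of the coboundary spaces of the components, so $D(f)$ is the average of the two componentwise distances with these same weights. By Corollary 4, this is a $(3,1)$-tester.
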